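\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\im}{Im}

\title{Cusps of hyperbolic Coxeter polyhedra, conjugates of growth rates and Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For a non-compact Coxeter polyhedron of finite volume in $\HH^3$, the number of poles of the growth function in the unit disc is computed from the vertex types. The denominator is shown to be irreducible, up to cyclotomic factors and one factor from a fixed finite list. This gives a condition, allowing cusps of all types, under which the growth rate is a Pisot number. The condition is also necessary for ideal polyhedra, for polyhedra with $k$ three-valent cusps and at least $28k+6$ faces, and for all but finitely many polyhedra with any given $k$.

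\medskip\noindent
\textbf{Key words}: Coxeter polyhedron, cusp, growth rate, Pisot number, Mahler measure.
\end{abstract}

\section{Introduction}

By a theorem of W.~Parry \cite{Parry}, the reflection group of a compact Coxeter polyhedron in $\HH^3$ has a Salem number as its growth rate. Following the planar work of W.~Floyd \cite{Floyd}, A.~Kolpakov \cite[Theorem~5]{Kolpakov} proved that these numbers converge to a Pisot number when an edge is contracted to a single four-valent cusp. T.~Yukita \cite[Theorem~4.4]{Yukita2} extended the Pisot property to any number of cusps, all four-valent. N.~Bredon and T.~Yukita \cite{BY} obtained analogues for Coxeter systems with two-dimensional Davis complex. If three-valent cusps are present, the growth rate is still a Perron number \cite{KN,KY,Yukita1}. It is a Pisot number in some computed examples \cite{KU} and not in others \cite{Kellerhals}, \cite[Section~5.3]{Kolpakov}.

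This paper treats arbitrary cusps. We count the poles of the growth function in the unit disc (Proposition~\ref{count}) and show that all but a bounded number of them correspond to conjugates of the growth rate (Propositions~\ref{mahler} and~\ref{finite}). The outcome is an explicit sufficient condition for a Pisot growth rate, which contains the cases of Kolpakov and Yukita. For each number of three-valent cusps it is also necessary, with at most finitely many exceptions (Theorem~\ref{main}). We know of no exception, but have not proved that there is none. We also obtain a converse to Kolpakov's theorem, with no exceptions: along an edge contraction, infinitely many of the growth rates are Salem or Pisot numbers if and only if there is no three-valent cusp (Corollary~\ref{deformation}).

\section{Preliminaries}

\textbf{2.1} Unless stated otherwise, $\cP\subset\HH^3$ is a non-compact Coxeter polyhedron of finite volume. Let $S$ be the set of reflections in its faces, and let $f(t)$ and $\tau$ be the growth function and the growth rate of the group generated by $S$. Thus $1/\tau$ is the radius of convergence of $f$, and is a pole of $f$. Put $[m]=1+t+\dots+t^{m-1}$.

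\begin{theorem}[R.~Steinberg, \cite{Steinberg}]\label{steinberg}
One has $1/f(t^{-1})=\sum_T(-1)^{|T|}/f_T(t)$, where $T$ runs over the subsets of $S$ that generate a finite group, and $f_T$ is the growth polynomial of that group.
\end{theorem}

The non-empty such $T$ correspond to the faces, edges and finite vertices of $\cP$; see \cite{Vinberg}. A face has $f_T=[2]$, and an edge $e$ with dihedral angle $\pi/m_e$ has $f_T=[2][m_e]$.

\begin{theorem}[R.~Kellerhals, \cite{Kellerhals}]\label{minimal}
One has $\tau\ge\tau_0$, where $\tau_0>1$ is the growth rate of the tetrahedral group $[3,3,6]$.
\end{theorem}

The \emph{type} of a vertex is the list of the labels $m_e$ of the edges at it. Finite vertices have type $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. We write $v_{22n},v_{233},v_{234},v_{235}$ for their numbers, and $V$ for the total. Let $a,b,c,d$ be the numbers of ideal vertices, or \emph{cusps}, of types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. Put
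\[
k=b+c+d,\qquad C=a+k\ge1 .
\]
If $\cP$ has $F$ faces, Euler's formula reads
\begin{equation}\label{euler}
F-2=a+\tfrac12(V+k).
\end{equation}

A \emph{ridge of type} $\langle2,2,n,2,2\rangle$ is an edge with label $n$ that joins two vertices of type $(2,2,n)$ and lies in no triangular face. By \cite[Propositions~1 and~3]{Kolpakov}, its label can be increased at will. As $n\to\infty$ the ridge contracts to a four-valent cusp, and the growth rates converge from below to that of the limit polyhedron.

\medskip\noindent
\textbf{2.2} Let $\DD$ be the open unit disc, $\TT$ the unit circle and $dm$ the normalised arc length on $\TT$.

\begin{definition}
A real algebraic integer $\alpha>1$ is a Pisot number if its other conjugates lie in $\DD$. It is a Salem number if $\alpha^{-1}$ is a conjugate and all conjugates other than $\alpha^{\pm1}$ lie on $\TT$.
\end{definition}

For a polynomial $P$ put $\widetilde P(t)=t^{\deg P}P(t^{-1})$. Its Mahler measure is $M(P)=\exp\int\log|P|\,dm$. For monic $P$ this is the product of the moduli of the roots outside $\TT$. Every non-zero integer polynomial has $M(P)\ge1$.

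\begin{theorem}[C.~Smyth, \cite{Smyth}]\label{smyth}
If $P\in\mathbb Z[t]$ is monic and irreducible, $P(0)\neq0$ and $\widetilde P\ne\pm P$, then $M(P)\ge\theta_0=1.32471\ldots$, the real root of $t^3-t-1$.
\end{theorem}

\begin{theorem}[D.~Cantor, \cite{Cantor}]\label{cantor}
If a quotient $g$ of two bounded holomorphic functions on $\DD$ has a Taylor series at $0$ with integer coefficients, then $g$ is rational.
\end{theorem}

By Fatou's lemma on rational series \cite[Chapter~1]{Bertin}, one then has $g=U/A$ with coprime $U,A\in\mathbb Z[z]$ and $A(0)=1$.

\medskip\noindent
\textbf{2.3} For a complex measure $\lambda$ on $\TT$, of total variation $\|\lambda\|$, put
\[
H[\lambda](z)=\int H_\zeta(z)\,d\lambda(\zeta),\qquad H_\zeta(z)=\frac{\zeta+z}{\zeta-z}.
\]
We use the following standard facts \cite{Duren}. If $\lambda$ is positive and purely atomic, the radial limits of $H[\lambda]$ are purely imaginary almost everywhere. For every $\lambda$, the function $\Psi=H[\lambda]$ lies in the Hardy spaces of exponent less than~$1$. Hence, if $\Psi(0)=1$ and $z_1,\dots,z_r\in\DD$ are among its zeros, counted with multiplicity, then
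\begin{equation}\label{jensen}
\log|z_1\cdots z_r|^{-1}\le\int\log|\Psi|\,dm .
\end{equation}

\begin{lemma}\label{zeros}
Let $\lambda(\TT)=1$, let $z_1,\dots,z_r\in\DD$ be among the zeros of $H[\lambda]$, and put $\Pi=|z_1\cdots z_r|^{-1}$. Then $\Pi+\Pi^{-1}\le2\|\lambda\|$.
\end{lemma}

\begin{proof}
By weak approximation and Hurwitz's theorem we may assume that $\lambda=\sum_{j=1}^n c_j\delta_{\zeta_j}$ with $n\ge2$. Choose $u,v\in\mathbb C^n$ with $u_j\bar v_j=c_j$ and $|u_j|=|v_j|$. Put $Z=I-2uv^*$ and $\Delta=\mathrm{diag}(\bar\zeta_j)$. Then
\[
\frac{\det(I-z\Delta Z)}{\det(I-z\Delta)}=1+2\sum_j\frac{c_j\bar\zeta_jz}{1-\bar\zeta_jz}=H[\lambda](z),
\]
so the numbers $1/z_j$ are eigenvalues of $\Delta Z$.

The matrix $Z$ has determinant $-1$, preserves a plane containing $u$ and $v$, and is the identity on its orthogonal complement. So the singular values of $Z$, and of $\Delta Z$, are $\kappa,1,\dots,1,\kappa^{-1}$ for some $\kappa\ge1$. From $\operatorname{tr}Z^*Z=n-4+4\|\lambda\|^2$ we get $\kappa+\kappa^{-1}=2\|\lambda\|$. Weyl's inequality between products of eigenvalues and products of singular values gives $1\le\Pi\le\kappa$.
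\end{proof}

\section{Growth functions of polyhedra with cusps}

\subsection{The contribution of a vertex}

\begin{definition}
Put $\displaystyle\Phi(t)=\frac{t+1}{(t-1)f(t^{-1})}$ and $x=t+t^{-1}$.
\end{definition}

In Theorem~\ref{steinberg}, eliminate $F$ by Euler's formula and share the term of each edge between its two ends. This gives
\begin{equation}\label{sum}
\Phi=1-\sum_vh_v,\qquad
h_v=\frac1{t-1}\Bigl(\frac12\sum_{e\ni v}\Bigl(1-\frac1{[m_e]}\Bigr)-1+\frac{[2]}{f_v}\Bigr).
\end{equation}
Here $v$ runs over all vertices, $f_v$ is the growth polynomial of the stabiliser, and the last term is omitted for a cusp. For the four kinds of finite vertex, $f_v$ equals $[2]^2[n]$, $[2][3][4]$, $[2][4][6]$ and $[2][6][10]$. The resulting functions are those of Parry \cite{Parry}, and are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|}
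\hline Type of $v$ & $2h_v$\\
\hline $(2,2,n)$ & $\displaystyle\frac{t^n-t}{(t+1)(t^n-1)}=\frac1{2n}\sum_{j=1}^{n-1}\frac{2-2\cos(2\pi j/n)}{x-2\cos(2\pi j/n)}$\\
\hline $(2,3,3)$ & $1/x$\\
\hline $(2,3,4)$ & $\displaystyle\frac{x^2+x-1}{(x+2)\,x\,(x-1)}$\\
\hline $(2,3,5)$ & $\displaystyle\frac{x^3-3x+1}{(x+2)(x-1)(x^2-x-1)}$\\
\hline
\end{tabular}
\caption{Contributions of the finite vertices}\label{tab}
\end{table}

The residues in the last two rows are $\frac16,\frac12,\frac13$ and $\frac1{15},\frac13,\frac{3\pm\sqrt5}{10}$. Thus for every finite vertex, $2h_v$ is a convex combination of functions $1/(x-s)$ with $-2\le s<2$.

For a cusp with largest label $m\in\{2,3,4,6\}$, formula \eqref{sum} gives
\begin{equation}\label{cusp}
2h_v=\frac{[m-1]+1}{[m]}=1-\frac{t^{m-1}-1}{[m]} .
\end{equation}
For $m=2,3,4,6$, the last fraction equals $t-t^{-1}$ times
\[
\frac1{x+2},\qquad\frac1{x+1},\qquad\frac{x+1}{x(x+2)},\qquad\frac{x^2+x-1}{(x+2)(x^2-1)},
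\]
respectively. Expanding in partial fractions, we obtain
\begin{equation}\label{split}
\Phi(t)=R(x)+(t-t^{-1})J(x),
\end{equation}
where
\begin{align*}
R(x)&=1-\frac C2-\sum_{v\ \mathrm{finite}}h_v=1-\frac C2-\sum_s\frac{w_s}{x-s},\qquad w_s>0,\\
J(x)&=\frac12\sum_{s\in\{-2,-1,0,1\}}\frac{\mu_s}{x-s},
\end{align*}
and
\[
\mu_{-2}=a+\frac c2+\frac d3,\qquad\mu_{-1}=b+\frac d2,\qquad\mu_0=\frac c2,\qquad\mu_1=\frac d6 .
\]
Note that $\sum\mu_s=C$ and $\sum s\mu_s=-2a-k$. On the real line $J'<0$, and $R'>0$ unless $R$ is constant. The function $J$ has one simple zero between any two consecutive poles, and no other zeros in $\mathbb C$.

By Theorem~\ref{steinberg}, $\Phi=P/Q$ with coprime monic $P,Q\in\mathbb Z[t]$ of equal degree, where $Q$ is a product of cyclotomic polynomials. Up to cyclotomic factors, $\widetilde P$ is the denominator of $f$. Put $X=\tau+\tau^{-1}$.

\begin{proposition}\label{basic}
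\begin{enumerate}
\item[(i)] The function $\Phi$ is negative on $[1,\tau)$ and has a simple zero at $\tau$. Moreover $C<2\tau$ and $F-2\le X+2$.
\item[(ii)] If $t\ne0$ and $|t|\ne1$, then $\Phi(t)$ and $\Phi(t^{-1})$ do not both vanish. Every irreducible factor of $P$ with a root on $\TT$ is cyclotomic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every $h_v$ has negative derivative on $(1,\infty)$, and $\sum h_v(\tau)=1$. This proves the first assertion. For $t>1$, a cusp satisfies $h_v>1/(2t)$ by \eqref{cusp}, so $C<2\tau$. Every vertex satisfies $h_v\ge1/(2(x+2))$, and a four-valent cusp satisfies $h_v=1/(t+1)>1/(x+2)$. Now put $t=\tau$ and use \eqref{euler}.

(ii) We have $\Phi(t)-\Phi(t^{-1})=2(t-t^{-1})J(x)$, and the zeros of $J$ lie in $(-2,2)$. This proves the first assertion. The roots of an irreducible factor with a root on $\TT$ are permuted by $t\mapsto t^{-1}$. So they all lie on $\TT$, and Kronecker's theorem applies.
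\end{proof}

\begin{definition}
The residual factor $E$ of $\cP$ is what remains of $P$ after removing the powers of $t$, the cyclotomic factors and the minimal polynomial of $\tau$.
\end{definition}

By Proposition~\ref{basic}, $E$ has no root in $\TT\cup\{0,\tau\}$ and is coprime to $\widetilde E$.

\subsection{Poles in the unit disc}

Let $N$ be the number of zeros of $\Phi$ in $|t|>1$, with multiplicity. This is the number of poles of $f$ in $\DD$. Put
\[
\Lambda=\{x\in(-2,2): J(x)<0\}.
\]
This set has one component $(\xi,s)$ for each $s\in\{-1,0,1\}$ with $\mu_s>0$. The left ends $\xi$ are the zeros of $J$, except that $\Lambda=(-2,-1)$ when all cusps have type $(3,3,3)$. For a left end $\xi$, put
\[
\varepsilon(\xi)=\begin{cases}
0&\text{if $R(\xi)$ is finite and non-negative,}\\
1&\text{if $\xi=-2$ and $R(\xi)$ is finite and negative,}\\
2&\text{otherwise.}
\end{cases}
\]

\begin{definition}
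The polyhedron $\cP$ satisfies condition $(*)$ if there is no point of $(-2,2)$ at which both $R$ and $J$ are negative.
\end{definition}

Since $R$ is non-decreasing between its poles and tends to $-\infty$ on the right of each, $(*)$ holds exactly when $R$ has no pole in $\Lambda$ and all $\varepsilon(\xi)$ vanish. So $(*)$ amounts to a list of forbidden vertex types and at most three inequalities.

\begin{proposition}\label{count}
If $R$ has $p$ poles in $\Lambda$, then
\[
N=1+2p+\sum_\xi\varepsilon(\xi).
\]
In particular, $N=1$ if and only if $(*)$ holds. If all vertices of $\cP$ are ideal, then $\Phi$ has no zero in $\DD$.
\end{proposition}

\begin{proof}
Let $N'$ be the number of zeros of $\Phi$ in $\DD$, and put $\rho(t)=\Phi(t)/\Phi(t^{-1})$. Then $|\rho|=1$ on $\TT$. By Proposition~\ref{basic}(ii) and $\Phi(\infty)=1$, the rational function $\rho$ has degree $N'+N$, and its winding number on $\TT$ is $N'-N$. Since $\rho(0)=1-C\neq1$ and
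\[
\rho(t)-1=2(t-t^{-1})J(x)/\Phi(t^{-1}),
\]
all solutions of $\rho=1$ on the Riemann sphere lie on $\TT$. There
\[
\rho(e^{i\theta})=\frac{1+i\sigma(\theta)}{1-i\sigma(\theta)},\qquad
\sigma(\theta)=\frac{2\sin\theta\,J(2\cos\theta)}{R(2\cos\theta)} .
\]

Give a zero of $\sigma$ the index $+1$, $-1$ or $0$ according as $\sigma$ increases through it, decreases through it, or keeps its sign. Over one period the multiplicities add up to $N'+N$, and the indices add up to $N'-N$. Therefore $N$ is the sum of the \emph{weights} $\frac12(\text{multiplicity}-\text{index})$. The zeros $\theta$ and $-\theta$ have the same weight. There are three cases.

\smallskip
1. \emph{$\theta=0$.} Since $J(2)>0$ and $R(2)=\Phi(1)<0$, this is a simple zero of index $-1$. Its weight is $1$.

\smallskip
2. \emph{$0<\theta<\pi$.} Here $x=2\cos\theta$ is a decreasing local coordinate. All zeros and poles of $R$ and $J$ are simple, so $\sigma$ vanishes exactly at the following points.
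\begin{itemize}
\item A pole of $R$ at which $J$ is finite and non-zero. The zero is simple and its index is the sign of $J$. The weight is $1$ in $\Lambda$, and $0$ elsewhere.
\item A zero $\xi$ of $J$ at which $R$ is finite and non-zero. The zero is simple and its index is the sign of $R(\xi)$. The weight is $1$ if $R(\xi)<0$, and $0$ otherwise.
\item A zero of $J$ that is a pole of $R$. The zero is double, and its weight is $1$.
\end{itemize}
These points and their mirror images contribute $2p+\sum_{\xi\ne-2}\varepsilon(\xi)$.

\smallskip
3. \emph{$\theta=\pi$.} Here $x+2$ vanishes to second order. If $\mu_{-2}>0$, then $\sigma$ has a pole or a simple zero of index $+1$, and contributes nothing. If $\mu_{-2}=0$, then $-2$ is a left end and $J(-2)<0$. According as $R(-2)$ is positive, zero, negative or infinite, $\sigma$ has a simple zero of index $+1$, a pole, a simple zero of index $-1$, or a triple zero of index $-1$. The contribution is $\varepsilon(-2)$.

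\smallskip
This proves the formula. If all vertices are ideal, $R$ is a negative constant. Then every zero of $\sigma$ is simple of index $-1$, so $N'=0$.
\end{proof}

\begin{note}
The proof is a Cauchy index computation of Routh--Hurwitz type. The case $\Lambda=\emptyset$ is close to the interlacing constructions of Pisot numbers by J.~McKee and C.~Smyth \cite{MS}.
\end{note}

\begin{example}
The dodecahedron of \cite[Section~5.3]{Kolpakov} has one cusp, of type $(3,3,3)$, with $v_{223}=3$ and $v_{222}=16$. So $\Lambda=(-2,-1)$, $p=0$, $\varepsilon(-2)=2$ and $N=3$. Indeed $P=t(t^3-7t^2-9t-9)$, and all roots of the cubic lie outside $\TT$.
\end{example}

\section{Conjugates of growth rates}

The inequality $N>1$ does not yet prevent $\tau$ from being a Pisot number, since the additional zeros could be roots of $E$. We now bound the residual factor. Let $\Pi$ be the product of the moduli of the zeros of $\Phi$ in $|t|>1$ other than $\tau$, so that $M(E)\le\Pi$.

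\begin{proposition}\label{mahler}
One has
\[
\Pi+\Pi^{-1}\le2+\frac{2.2\,k}{X-2}.
\]
Consequently $\Pi\le\Pi_0$ for an absolute constant $\Pi_0$. If $E\ne1$, then $F<28k+6$ and $\tau<30k$.
\end{proposition}

\begin{proof}
With $x=z+z^{-1}$, consider
\begin{equation}\label{psi}
\Psi(z)=\frac{(1-z^2)\,\Phi(z^{-1})}{(1-\tau z)(1-z/\tau)}
=\frac{(z-z^{-1})R(x)+(4-x^2)J(x)}{X-x}.
\end{equation}
This function is holomorphic in $\DD$, with $\Psi(0)=1$. Its zeros in $\DD$ are the reciprocals of the zeros that make up $\Pi$. We show that
\begin{equation}\label{norm}
\Psi=H[\lambda]\quad\text{with}\quad\|\lambda\|\le1+\frac{1.1\,k}{X-2}.
\end{equation}

Partial fractions give $\Psi=\Psi_1+\Psi_2+\Psi_3$, where
\begin{gather*}
\Psi_1=\sum_s\frac{w_s}{X-s}\cdot\frac{z^{-1}-z}{x-s},\qquad
\Psi_2=\frac12\sum_s\frac{\mu_s}{X-s}\cdot\frac{4-s^2}{x-s},\\
\Psi_3=\frac1{X-x}\Bigl((z-z^{-1})R(X)+\frac12\sum_s\mu_s\Bigl(\frac{4-s^2}{X-s}-x-s\Bigr)\Bigr).
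\end{gather*}
For $\zeta=e^{i\theta}$, $0\le\theta\le\pi$, and $s=2\cos\theta$ we have
\begin{equation}\label{kernels}
H_\zeta+H_{\bar\zeta}=\frac{2(z^{-1}-z)}{x-s},\qquad
i(H_\zeta-H_{\bar\zeta})=\frac{4\sin\theta}{x-s}.
\end{equation}
Hence $\Psi_1=H[\lambda_1]$ with $\lambda_1$ positive, and $\Psi_2=H[\lambda_2]$ with $\lambda_2$ purely imaginary and
\[
\|\lambda_2\|=\sum_s\frac{\mu_s\sqrt{1-s^2/4}}{X-s}\le\frac{\sqrt3}2\cdot\frac k{X-2}.
\]

The function $\Psi_3=\Psi-\Psi_1-\Psi_2$ is holomorphic in $\DD$, has no pole on $\TT$, and is real at $0$. So $\Psi_3=H[u\,dm]$, where $u$ is its real part on $\TT$. From the values of $\sum\mu_s$ and $\sum s\mu_s$ we get
\[
u\ge\frac{a(2-x)+k(1-x)}{2(X-x)}\ge-\frac{k\max(x-1,0)}{2(X-2)} .
\]
Also $\int\max(x-1,0)\,dm=\sqrt3/\pi-1/3$. The real measure $\lambda_1+u\,dm$ has total mass $\Psi(0)=1$, so its variation is $1$ plus twice the mass of its negative part. Since $\sqrt3/2+\sqrt3/\pi-1/3<1.1$, we obtain \eqref{norm}. Lemma~\ref{zeros} now gives the stated inequality.

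By \eqref{euler} and Proposition~\ref{basic}, $k\le2(X+2)$. By Theorem~\ref{minimal}, $X$ is bounded away from $2$. So $\Pi$ is bounded.

If $E\ne1$, then $\Pi\ge\theta_0$ by Theorem~\ref{smyth}. As $\theta_0+\theta_0^{-1}>2.079>2+2.2/28$, this forces $0<X-2<28k$. Hence $F\le X+4<28k+6$ and $\tau<X<30k$.
\end{proof}

The next result needs no restriction on $k$. Its proof takes limits of the quotients $E/\widetilde E$, a method that goes back to R.~Salem's proof that the Pisot numbers form a closed set \cite{Salem}; see also \cite{Bertin}.

\begin{proposition}\label{finite}
Only finitely many polynomials occur as residual factors of non-compact finite-volume Coxeter polyhedra in $\HH^3$.
\end{proposition}

\begin{proof}
Since $M(E)\le\Pi_0$, it suffices to bound $\deg E$. Suppose that polyhedra $\cP_j$ have $E_j\neq1$ and $\deg E_j\to\infty$. We index their data by $j$, and pass to subsequences freely.

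\smallskip
1. \emph{The limit of the growth functions.} By \eqref{euler} and Proposition~\ref{basic}, $\cP_j$ has at most $8\tau_j$ vertices. So we may assume that the number of vertices of each type, divided by $\tau_j$, converges. We may also assume that the following limits exist:
\[
\delta=\lim_j\frac1{\tau_j},\qquad\gamma=\lim_j\frac{C_j}{\tau_j},\qquad
\eta=\lim_{r\to\infty}\lim_j\frac1{\tau_j}\sum_{n\ge r}v_{22n}(\cP_j).
\]
Here $\delta<1$ by Theorem~\ref{minimal}, and $\gamma\ge1/30$ by Proposition~\ref{mahler}.

For $t>1$, a vertex of type $(2,2,n)$ has $2h_v\ge(1-t^{1-n})/(t+1)$, and a cusp has $2h_v>1/t$. So the equations $\sum h_v(\tau_j)=1$ give $\eta/(1+\delta)+\gamma\le2$. By the inequality of the means,
\begin{equation}\label{small}
\eta\gamma\le1+\delta<2 .
\end{equation}

In $\DD$, the function $2h_v(z)$ of type $(2,2,n)$ tends locally uniformly to $z/(1+z)$ as $n\to\infty$. Therefore $\Phi_j(z^{\pm1})/\tau_j$ converges locally uniformly in $\DD$ to
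\[
\Phi_\pm(z)=\delta-\frac\gamma2-h(z)-\frac{\eta z}{2(1+z)}\pm(z-z^{-1})J_\infty(x).
\]
Here $J_\infty=\lim J_j/\tau_j$, and $h$ is a combination of the functions in Table~\ref{tab} with summable non-negative coefficients. By \eqref{kernels}, $(z^{-1}-z)h=H[\nu]$ for a positive purely atomic measure $\nu$. So $h$ has real radial limits almost everywhere. At $z=e^{i\theta}$ the imaginary part of $z/(1+z)$ is $\frac12\tan(\theta/2)$, and we obtain
\begin{equation}\label{difference}
|\Phi_-|^2-|\Phi_+|^2=\eta\,(2-x)J_\infty(x)\qquad\text{a.e. on }\TT .
\end{equation}
The zeros and poles of $J_\infty$ lie in $[-2,2]$, and $J_\infty\sim\gamma/(2x)$ at infinity. Since $\int\log|x-s|\,dm=0$ for $s\in[-2,2]$, it follows that
\begin{equation}\label{mean}
\int\log|(2-x)J_\infty|\,dm=\log\frac\gamma2 .
\end{equation}

\smallskip
2. \emph{Blaschke products.} Write
\[
\frac{\Phi_j(z)}{\Phi_j(z^{-1})}=\frac{B_j^+}{B_j^-},\qquad
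g_j:=\frac{E_j}{\widetilde E_j}=\frac{b_j^+}{b_j^-}
\]
as quotients of finite Blaschke products without common zeros. The zeros of $B_j^\pm$ are those of $\Phi_j(z^{\pm1})$ in $\DD$, and $b_j^\pm$ divides $B_j^\pm$. We may assume that these products converge locally uniformly in $\DD$. The limits satisfy $|B^\pm|\le|b^\pm|\le1$ and $B^+\Phi_-=B^-\Phi_+$.

We have
\begin{equation}\label{origin}
|b_j^-(0)|=1/M(E_j)\ge1/\Pi_0 .
\end{equation}
The same lower bound holds for $B_j^-$ once the factor vanishing at $1/\tau_j$ is removed, so $B^-\not\equiv0$. On $(\delta,1)$ we have $\Phi_+<\Phi_-\le0$, by $\gamma>0$ and Proposition~\ref{basic}(i). Thus $\Phi_+\not\equiv0$, and hence $B^+\not\equiv0$ and $\Phi_-\not\equiv0$.

Each $g_j$ has integer Taylor coefficients, and $g_j\to g:=b^+/b^-$ uniformly near $0$. By Theorem~\ref{cantor}, $g=U/A$ with coprime $U,A\in\mathbb Z[z]$ and $A(0)=1$.

\smallskip
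3. \emph{The modulus of $g$ on $\TT$.} Let $\zeta=e^{i\theta}$ with $0<\theta<\pi$ and $2\cos\theta\notin\{-1,0,1\}$. Suppose that $J_\infty(2\cos\theta)>0$. On a fixed small disc about $\zeta$ we have $\im\bigl((t-t^{-1})J_j(x)\bigr)>0$ for all large $j$. At the points of this disc with $|t|>1$ we have $\im x>0$, hence $\im R_j(x)\ge0$, hence $\Phi_j(t)\ne0$. As $\Phi_j$ has real coefficients, $B_j^-$ has no zeros in fixed neighbourhoods of $\zeta$ and $\bar\zeta$.

The sums $\sum(1-|\alpha|)$ over the zeros $\alpha$ of $B_j^-$ are bounded, since $B^-\not\equiv0$. The identity
\[
\Bigl|\frac{z-\alpha}{1-\bar\alpha z}\Bigr|^2=1+\frac{(1-|\alpha|^2)(|z|^2-1)}{|1-\bar\alpha z|^2}
\]
then shows that the $B_j^-$ are uniformly bounded on small discs about $\zeta$ and $\bar\zeta$. By Vitali's theorem they converge there, so $|B^-|=1$ at $\zeta$ and $\bar\zeta$. If $J_\infty(2\cos\theta)<0$, the same argument with $|t|<1$ gives $|B^+|=1$ at these points.

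Where $|B^-|=1$, we have $|b^-|=1$ and $|\Phi_+/\Phi_-|=|B^+|\le|g|\le1$. Where $|B^+|=1$, we have $|b^+|=1$ and $1\le|g|\le|\Phi_+/\Phi_-|$. With \eqref{difference}, this gives
\begin{equation}\label{sandwich}
\max(|b^+|,|b^-|)=1,\qquad
\bigl|1-|g|^2\bigr|\le\frac{\eta\,|(2-x)J_\infty|}{|\Phi_-|^2}\qquad\text{a.e. on }\TT .
\end{equation}

\smallskip
4. \emph{Integrality forces $|g|=1$ on $\TT$.} The measures in \eqref{norm} have bounded variation. So we may assume that the functions $\Psi_j$ converge locally uniformly to a function $\Psi_\infty=H[\lambda_\infty]$ with $\Psi_\infty(0)=1$. By \eqref{psi},
\[
\Psi_\infty(z)=\frac{(1-z^2)\,\Phi_-(z)}{(\delta-z)(1-\delta z)} .
\]
The zeros of $b_j^-$ are zeros of $\Psi_j$. The zeros of $A$ in $\DD$ are zeros of $b^-$, and hence, by Hurwitz's theorem, of $\Psi_\infty$, with at least the same multiplicities. Jensen's formula and \eqref{jensen} give
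\[
\int\log|A|\,dm\le\int\log|\Psi_\infty|\,dm=\int\log|\Phi_-|\,dm .
\]

The Laurent polynomial $L=A(z)A(z^{-1})-U(z)U(z^{-1})$ has integer coefficients, and equals $|A|^2(1-|g|^2)$ on $\TT$. By \eqref{sandwich}, \eqref{mean} and \eqref{small},
\[
\exp\int\log|L|\,dm\le\frac{\eta\gamma}2<1 .
\]
Therefore $L=0$, that is, $|g|=1$ on $\TT$.

\smallskip
5. \emph{Conclusion.} Now \eqref{sandwich} gives $|b^+|=|b^-|=1$ almost everywhere. In the Hardy space $H^2$, the functions $b_j^\pm$ converge weakly to $b^\pm$, and all of these have norm $1$. So they converge in norm, and
\[
b_j^-(Ag_j-U)=Ab_j^+-Ub_j^-\longrightarrow Ab^+-Ub^-=0\quad\text{in }H^2 .
\]
The series $Ag_j-U$ has integer coefficients. If it is non-zero, then by \eqref{origin} the first non-zero coefficient on the left has modulus at least $1/\Pi_0$. Hence $g_j=g$ for large $j$. But $E_j$ and $\widetilde E_j$ are coprime, so $\deg g_j=\deg E_j\to\infty$. This is a contradiction.
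\end{proof}

\begin{theorem}\label{main}
There are absolute constants $D$ and $n_0$ with the following property. Let $\cP\subset\HH^3$ be a non-compact Coxeter polyhedron of finite volume, with $F$ faces, $k$ three-valent cusps and growth rate $\tau$. Let $N$ be the number computed in Proposition~\ref{count}.
\begin{enumerate}
\item[(1)] The number of conjugates of $\tau$ of modulus greater than $1$, including $\tau$, lies between $N-D$ and $N$. No conjugate lies on $\TT$, and $\tau$ is not a Salem number.
\item[(2)] If $\cP$ satisfies $(*)$, then $\tau$ is a Pisot number.
\item[(3)] Suppose that $F\ge28k+6$, or that all vertices of $\cP$ are ideal. Then the denominator of $f$ is irreducible up to cyclotomic factors, and the number in (1) equals $N$. Thus $\tau$ is a Pisot number if and only if $(*)$ holds.
\item[(4)] If $\cP$ has a dihedral angle smaller than $\pi/n_0$ along some edge, then $\tau$ is a Pisot number if and only if $(*)$ holds.
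\end{enumerate}
In particular, for each $k$, condition $(*)$ is equivalent to the Pisot property for all but finitely many polyhedra with $k$ three-valent cusps.
\end{theorem}

\begin{proof}
Let $D$ be the largest degree of a residual factor, which exists by Proposition~\ref{finite}. Then (1) follows from Proposition~\ref{basic} and the definition of $E$. Assertion (2) follows from (1) and Proposition~\ref{count}.

For (3) we must show that $E=1$. If $F\ge28k+6$, this is Proposition~\ref{mahler}. If all vertices are ideal, then $P$ has no root in $\DD$ by Proposition~\ref{count}. So $\tau\Pi=|\Phi(0)|=C-1<2\tau$. A non-constant $E$ would then satisfy $1<|E(0)|\le\Pi<2$, which is impossible for an integer.

For (4), suppose that $\tau$ is a Pisot number and $(*)$ fails. Then $E\ne1$ and $N\le D+1$. By Propositions~\ref{basic} and~\ref{mahler}, $C<2\tau<60k$. Since $\mu_{-1}+\mu_0\ge k/2$, there is $s\in\{-1,0\}$ with $\mu_s\ge k/4$. Let $s-1/480<x<s$. The poles of $J$ to the left of $s$ are at distance more than $1/2$ from $x$, and those to the right contribute negative terms. Hence
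\[
2J(x)\le-120k+2C<0 ,
\]
so $\Lambda$ contains an interval of length $1/480$.

An edge with label $n\ge7$ ends in vertices of type $(2,2,n)$. These give poles of $R$ at the points $2\cos(2\pi j/n)$, $0<j<n$, with gaps at most $4\pi/n$. At most $D/2$ of them lie in $\Lambda$, by Proposition~\ref{count}. So $n$ is bounded by an absolute constant $n_0$.

Finally, an exception with given $k$ has fewer than $28k+6$ faces and all labels at most $n_0$. There are finitely many such polyhedra, since a finite-volume Coxeter polyhedron in $\HH^3$ is determined by its combinatorial type and its angles \cite{Vinberg}.
\end{proof}

\begin{note}
If $k=0$, then $\Lambda=\emptyset$ and $(*)$ holds trivially. So (2) contains the Pisot theorems of \cite{Kolpakov} and \cite{Yukita2} for polyhedra in $\HH^3$.
\end{note}

\begin{corollary}\label{deformation}
Let $\cP(n)$ be finite-volume Coxeter polyhedra, compact or not, that differ only in the label of a ridge of type $\langle2,2,n,2,2\rangle$. Let $\tau_n$ be their growth rates. If there is no three-valent cusp, every $\tau_n$ is a Salem or a Pisot number. Otherwise $\tau_n$ has $\omega n+O(1)$ conjugates of modulus greater than $1$, where
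\[
\omega=\frac1\pi\operatorname{length}\{\theta\in(0,\pi):J(2\cos\theta)<0\}>0 ,
\]
and so $\tau_n$ is neither a Salem nor a Pisot number for large $n$.
\end{corollary}

\begin{proof}
The first case follows from \cite{Parry} and Theorem~\ref{main}(2). In the second, $J$ does not depend on $n$, and $\Lambda\ne\emptyset$. The poles of $R$ are the points $2\cos(2\pi j/n)$, $0<j<n$, together with a fixed finite set. So $2p=\omega n+O(1)$, and Theorem~\ref{main}(1) applies.
\end{proof}

\section{Examples and concluding remarks}

\subsection{Ideal polyhedra}

For an ideal polyhedron $R$ is a negative constant, so $(*)$ means $k=0$. By Theorem~\ref{main}(3), \emph{an ideal Coxeter polyhedron in $\HH^3$ has a Pisot growth rate if and only if it is right-angled}.

\subsection{Polyhedra with a single cusp}

\begin{corollary}\label{one}
Let $\cP$ have exactly one cusp. Its growth rate is a Pisot number in each of the following cases.
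\begin{enumerate}
\item[(a)] The cusp has type $(2,2,2,2)$.
\item[(b)] The cusp has type $(3,3,3)$, and every finite vertex has type $(2,2,3)$ or $(2,3,3)$.
\item[(c)] The cusp has type $(2,4,4)$, $v_{235}=0$, $v_{22n}=0$ for $n\notin\{2,4,5,8\}$, and
\[
v_{222}+v_{225}+v_{228}\le1+v_{233}+\tfrac12v_{234}.
\]
\item[(d)] The cusp has type $(2,3,6)$, $v_{22n}=0$ for $n\notin\{2,3,4,6,7,9,12\}$, and both roots $\xi$ of $x^2+x-1$ satisfy
\begin{multline*}
(1-\xi)(v_{222}+v_{227}+v_{2,2,12})+\xi v_{223}+(1+\xi)v_{233}\\
+v_{224}+v_{229}\le1+\tfrac12v_{235}.
\end{multline*}
\end{enumerate}
There is no other case with at least $34$ faces, and there are at most finitely many other cases altogether.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to check that the list describes $(*)$. Here $2R=1-\sum2h_v$, summed over the finite vertices. Condition $(*)$ says that, for each component $(\xi,s)$ of $\Lambda$, the function $R$ has no pole in $[\xi,s)$ and $R(\xi)\ge0$. Case (a), which is Kolpakov's, has $\Lambda=\emptyset$.

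For type $(3,3,3)$ we have $\Lambda=(-2,-1)$. Only the types $(2,2,3)$ and $(2,3,3)$ have no pole in $[-2,-1)$, and both have $h_v<0$ at $x=-2$.

For type $(2,4,4)$ we have $\Lambda=(-1,0)$. This excludes $(2,3,5)$, and those $n$ for which some $j/n$ lies in $(\frac14,\frac13]$. At $x=-1$, the function $2h_v$ equals $1$ for $n=2,5,8$ and $0$ for $n=4$. It equals $-1$ for $(2,3,3)$ and $-\frac12$ for $(2,3,4)$.

For type $(2,3,6)$ we have $\Lambda=(2\cos\frac{4\pi}5,-1)\cup(2\cos\frac{2\pi}5,1)$. This excludes those $n$ for which some $j/n$ lies in $(\frac16,\frac15]\cup(\frac13,\frac25]$. At a left end $\xi$, the function $2h_v$ equals $0$, $1-\xi$, $\xi$, $1$ for $n\equiv1,2,3,4\pmod5$. It equals $1+\xi$, $0$, $-\frac12$ for $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.
\end{proof}

\subsection{Relabelling a right-angled polyhedron}

Take a compact right-angled polyhedron with $F$ faces, for instance a L\"obell polyhedron. Choose a vertex $v$ and a perfect matching of the edge graph, which exists by Petersen's theorem. Give the label $3$ to the edges of the matching and to the other two edges at $v$. There are no prismatic $3$- or $4$-circuits, so Andreev's theorem \cite{Vinberg} realises the new labels in $\HH^3$.

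The resulting polyhedron has one cusp, of type $(3,3,3)$, with $v_{233}=2$ and $v_{223}=2F-7$. It falls under Corollary~\ref{one}(b), and \eqref{sum} shows that its growth rate is the Pisot root of
\[
t^3-(F-3)(t^2+1).
\]
So three-valent cusps are compatible with the Pisot property in infinitely many cases.

Now contract an edge of the matching that joins two vertices of type $(2,2,3)$. The limit polyhedron has $\Lambda=(-\frac32,-1)$ and
\[
R(x)=-\frac{2F-9}{2(x+1)}-\frac1x>0\quad\text{on }\Lambda .
\]
Its growth rate is therefore a Pisot number. By Corollary~\ref{deformation}, the growth rates $\tau_n$ that converge to it have $n/3+O(1)$ conjugates outside the unit circle.

\subsection{The residual factor}

We do not know a polyhedron with $E\ne1$. If there is none, then $(*)$ characterises Pisot growth rates without exception. Proposition~\ref{finite} leaves finitely many candidates for $E$, but its proof is by compactness and gives no explicit value of $D$ or $n_0$.

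\end{document}
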